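# Characters of simple highest weight modules over graded Lie superalgebras with a nilpotent ideal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a $\mathbb Z$-graded Lie superalgebra with finite-dimensional components, and let $N$ be a nilpotent graded ideal. We express the character of a simple highest weight $G$-module as an explicit Fock space character times a simple character of a subalgebra of $G/N$, twisted by an explicit cocycle. For every commutative algebra $A$, this determines the characters of all simple highest weight modules with finite-dimensional weight spaces over $\mathrm{Vir}\otimes A$, and over $\mathfrak g\otimes A$ with $\mathfrak g$ semisimple. For symmetrizable Kac–Moody $\mathfrak g$, it removes $A$ from the problem.

## 1. Introduction

### 1.1. Known results

Radobolja [R] studied Verma modules over $W(2,2)$, a central quotient of $\mathrm{Vir}\otimes\mathbb C[t]/(t^2)$. Assuming $2h_W+(p^2-1)c/12=0$, he showed that a subsingular vector can exist only if
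$$h=h_W+\frac{(13p+1)(p-1)}{12}+\frac{(1-r)p}{2}\tag{1}$$
for an integer $r\ge1$, and he conjectured the converse. This is one case of a general problem: find the simple characters of a Lie algebra with a large nilpotent radical. The best previous results known to me are these.

* After [R, JZ, AR], Jiang, Liu, Pei and Zhao [JLPZ] determined the subsingular vectors and composition series for $W(2,2)$ and the $N=1$ BMS superalgebra. Billig [Bi] had treated the Heisenberg–Virasoro algebra at level zero.
* Guo–Lu–Zhao [GLZ] and Savage [S] classified the simple modules with finite-dimensional weight spaces over $\mathrm{Vir}\otimes A$, for $A=\mathbb C[t^{\pm1}]$ and for finitely generated $A$ respectively. Wilson [W1] decided when Verma modules over truncated current algebras are reducible. These results do not give the simple characters in general.
* For finite-dimensional semisimple $\mathfrak g$, Chaffe and Topley [CT] found a recursion for the Verma multiplicities of $\mathfrak g\otimes\mathbb C[t]/(t^n)$. It determines the simple characters implicitly.
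* For the same algebras, and for Chari's category $\widetilde{\mathcal O}$, Chen, Huang and Zhou [CHZ] recently gave explicit characters for almost all highest weights, and for all of them when $\mathfrak g=\mathfrak{sl}_3$. The case $\mathfrak{sl}_2$ is due to Wilson [W2].

We prove one formula that applies to all these algebras, with no genericity assumption.

### 1.2. The main theorem

We work over $\mathbb C$. Let $G=\bigoplus_{n\in\mathbb Z}G_n$ be a graded Lie superalgebra with $\dim G_n<\infty$. A *cocycle* is an even scalar 2-cocycle $B$ of degree zero. A *$B$-module* is a graded superspace with an even, degree-preserving action $\rho$ such that
$$[\rho(x),\rho(y)]=\rho([x,y])+B(x,y).$$

Let $T$ be a finite-dimensional simple $B$-module over $G_0$. There is a unique simple graded $B$-module $L(G,B,T)$ in degrees $\le0$ with degree-zero part $T$: the simple quotient of the generalized Verma module.

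We put $\operatorname{ch}M=\sum_n[M_{-n}]q^n$, where brackets denote classes in the Grothendieck group of finite-dimensional $G_0$-modules, twisted by $B$ where appropriate. This determines the usual weight character.

Let $V$ be a graded module over a graded Lie superalgebra $K$, with finite-dimensional components and $V_0=0$. Define
$$\tau_V(x,y)=\sum_{0<k<n}\operatorname{str}(xy\,|\,V_k)\qquad(x\in K_n,\ y\in K_{-n},\ n\ge0).\tag{2}$$
Extend $\tau_V$ by super skew-symmetry, and by zero when the degrees do not sum to zero. It is a cocycle, by Lemma 2 below.

**Theorem A.** *Let $N\subset G$ be a nilpotent graded ideal. Let $T$ be a finite-dimensional simple $G_0$-module on which $N_0$ acts by scalars $\mu$. Extend $\mu$ by zero to $N$, and set*
$$K=\{x\in G:\mu([x,N])=0\},\qquad V=G/K\ \oplus\ \big(G/(K+N)\big)^*.$$
*Then*
$$\boxed{\ \operatorname{ch}L(G,0,T)=\operatorname{ch}\operatorname{Sym}(V_{<0})\cdot\operatorname{ch}L\big(K,\tfrac12\tau_V,T\big).\ }$$
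*The ideal $K\cap N$ acts on the last module by the scalars $\mu$. That module is therefore a simple projective representation of $K/(K\cap N)\subset G/N$.*

Duals are graded duals, and $\operatorname{Sym}$ is the supersymmetric algebra. The hypothesis on $N_0$ is automatic if $G_0$ is purely even, since the radical of a Lie algebra acts by scalars on a finite-dimensional simple module. No splitting, invariant form or anti-involution is assumed.

### 1.3. Applications

Let $A$ be a commutative unital algebra. For simple highest weight modules with finite-dimensional weight spaces, the character problem reduces to the case where $A$ is finite-dimensional and local (§5.1). Assume this, and let $\mathfrak m$ be the maximal ideal. For $\varphi\in A^*$, let $\operatorname{rk}\varphi$ be the rank of the bilinear form $\varphi(ab)$.

Write $[L_m,L_n]=(m-n)L_{m+n}+\delta_{m,-n}\frac{m^3-m}{12}C$. A highest weight of $\mathrm{Vir}\otimes A$ is a pair $h,c\in A^*$, giving the eigenvalues of $L_0\otimes a$ and $C\otimes a$. Put
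$$\varphi_n=2nh+\tfrac{n^3-n}{12}c,\qquad h_0=h(1),\qquad c_0=c(1).$$

**Theorem B.** *Let $\chi$ be the trace of $q^{L_0\otimes1}$ on the simple module $L(h,c)$ over $\mathrm{Vir}\otimes A$.*

1. *If $\varphi_n(\mathfrak m)\ne0$ for all $n\ge1$, then $\chi=q^{h_0}\prod_{n\ge1}(1-q^n)^{-\operatorname{rk}\varphi_n}$.*
2. *Suppose $\varphi_p(\mathfrak m)=0$ for exactly one $p\ge1$, and put $d=\operatorname{rk}c$. If*
$$h_0=-\frac{p^2-1}{24}c_0+d\,\frac{(13p+1)(p-1)}{24}+\frac{(1-r)p}{2}\tag{3}$$
*for an integer $r\ge1$, then*
$$\chi=q^{h_0}\,\frac{1-q^{rp}}{1-q^p}\prod_{n\ge1,\ n\ne p}(1-q^n)^{-d}.$$
*If there is no such $r$, the same formula holds without the factor $1-q^{rp}$.*
3. *In the remaining case $h(\mathfrak m)=c(\mathfrak m)=0$. Then $L(h,c)$ is a simple Virasoro module, whose character is given in [FFu].*

Next let $\mathfrak g$ be a symmetrizable Kac–Moody algebra, graded by height, with Cartan subalgebra $\mathfrak h$, roots $\Delta$ and invariant form $(\cdot|\cdot)$. For $\lambda\in(\mathfrak h\otimes A)^*$ put $\lambda_a=\lambda(\cdot\otimes a)\in\mathfrak h^*$, and define
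$$\varphi_\alpha(a)=(\lambda_a|\alpha),\qquad d_\alpha=\operatorname{rk}\varphi_\alpha,\qquad\Delta_\lambda=\{\alpha\in\Delta:\varphi_\alpha(\mathfrak m)=0\},$$
$$\mathfrak l=\mathfrak h\oplus\bigoplus_{\alpha\in\Delta_\lambda}\mathfrak g_\alpha,\qquad U=\bigoplus_{\alpha\in\Delta\setminus\Delta_\lambda}\mathfrak g_\alpha^{\oplus d_\alpha}.$$
We will see that $U$ is an $\mathfrak l$-module under the adjoint action.

**Theorem C.** *The simple $\mathfrak g\otimes A$-module $L(\lambda)$ has character*
$$\operatorname{ch}L(\lambda)=\operatorname{ch}L\big(\mathfrak l,\tfrac12\tau_U,\mathbb C_{\lambda_1}\big)\prod_{\alpha\in\Delta^+\setminus\Delta_\lambda}(1-e^{-\alpha})^{-d_\alpha\dim\mathfrak g_\alpha}.$$
*If $\Delta_\lambda$ is finite, then $\mathfrak l$ is reductive and the first factor is $e^{-\nu}\operatorname{ch}L_{\mathfrak l}(\lambda_1+\nu)$. Here $L_{\mathfrak l}$ denotes an ordinary simple highest weight module, and $\nu\in\mathfrak h^*$ satisfies*
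$$\langle\nu,\beta^\vee\rangle=\frac12\sum_{\alpha\in\Delta^+\setminus\Delta_\lambda,\ s_\beta\alpha<0}d_\alpha\langle\alpha,\beta^\vee\rangle\qquad(\beta\in\Delta_\lambda^+).\tag{4}$$
*If $\dim\mathfrak g<\infty$, one can take $\nu=\frac12\sum_{\alpha\in\Delta^+\setminus\Delta_\lambda}d_\alpha\alpha$.*

Thus, for semisimple $\mathfrak g$, every such character is an explicit product times one Kazhdan–Lusztig character. In §5.4 we also obtain a closed formula for Verma multiplicities, make the untwisted affine case explicit, and treat all simple modules with finite-dimensional weight spaces in $\widetilde{\mathcal O}$. For arbitrary infinite $\Delta_\lambda$ we do not claim to evaluate the first factor.

**Theorem D.** *Let $G$ be a graded Lie algebra with finite-dimensional components. Suppose that its quotient by a solvable graded ideal is the Witt algebra, with $\deg L_n=sn$ for some $s\ge1$. Then every $L=L(G,0,T)$ satisfies*
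$$\sum_n\dim L_{-n}\,q^n=\chi(q^p)\prod_{n\ge1}(1-q^n)^{-d_n}$$
*for integers $p\ge1$ and $d_n\ge0$. Here $\chi\in1+q\mathbb Z[[q]]$ is the graded dimension of a simple highest weight module over $\mathfrak{sl}_2$ or $\mathrm{Vir}$.*

### 1.4. Method

Reduction through abelian and Heisenberg ideals is the scheme of the Mackey–Duflo theory of finite-dimensional groups [D]. Ordinary induction does not preserve highest weight modules here, because the stabilizer need not contain $G_{>0}$.

We use instead a $\beta\gamma$-construction in the spirit of Feigin–Frenkel [FFr] and of Voronov's semi-infinite induction [V]. It relies on Blattner's description of coinduced modules as formal functions [Bl]. The main step, Proposition 4, constructs this induction for any isotropic ideal and proves that it preserves simplicity.

## 2. Preliminaries

Commutators and tensor products follow the sign rule, and "commute" means supercommute. $\operatorname{End}M$ is the span of the homogeneous endomorphisms. The cocycle identity is
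$$B(x,[y,z])=B([x,y],z)+(-1)^{|x||y|}B(y,[x,z]).\tag{5}$$
For a graded ideal $\mathfrak a$, it shows that $\mathfrak a^\perp=\{x:B(x,\mathfrak a)=0\}$ is a graded subalgebra. We use three elementary facts.

* **(F1)** Let $\theta$ be an even functional of degree zero. Replacing $\rho$ by $\rho-\theta$ replaces $B$ by $B+\theta([\cdot,\cdot])$.
* **(F2)** If $\mathfrak a_0T=0$, then $G_0\subset\mathfrak a^\perp$. This follows by evaluating the defining relation on $T$.
* **(F3)** If $\mathfrak a_0T=0$ and $B(G,\mathfrak a)=0$, then $L(G,B,T)=L(G/\mathfrak a,B,T)$. This follows from uniqueness.

All cocycles $\tau_V$ vanish on pairs of degree-zero elements, so adding them does not affect $T$.

**Lemma 1.** *The form $\tau_V$ is additive in short exact sequences, and $\tau_{V^*}=\tau_V$. Suppose $K\subset G$, that $V$ is a $K$-subquotient of $G$, and that $N$ is a nilpotent graded ideal of $G$. Then $\tau_V(K,K\cap N)=0$.*

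*Proof.* Additivity is clear. For $x,y$ as in (2),
$$\operatorname{str}(xy|(V^*)_k)=(-1)^{|x||y|}\operatorname{str}(yx|V_{-k})=\operatorname{str}(xy|V_{n-k}).$$
This proves the second claim. Finally, $G$ preserves the finite filtration $G\supset N\supset[N,N]\supset[N,[N,N]]\supset\cdots$, and $N$ maps each term into the next. So $xy$ is nilpotent on $V$ if $x$ or $y$ lies in $N$. ∎

Let $H$ be a graded superspace with finite-dimensional components and $H_0=0$. Give it a nondegenerate, even, super skew-symmetric form of degree zero. The algebra with relations $[w,w']=(w,w')$ acts on the Fock space $F(H)=\operatorname{Sym}(H_{<0})$. Here $H_{<0}$ acts by multiplication and $H_{>0}$ by derivatives.

Every graded $H$-stable subspace $M\subset F(H)\otimes E$ equals $F(H)\otimes E'$, where $E'=\{e:1\otimes e\in M\}$. Indeed, any nonzero vector of $F(H)\otimes(E/E')$ can be differentiated to a nonzero constant. Also, an operator on $F(H)$ commuting with $H$ is a scalar, since it preserves $\mathbb C1$ and $1$ generates $F(H)$.

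Suppose $K$ acts on $H$ and preserves the form. The usual normally ordered quadratic expressions give operators $\sigma(x)$ on $F(H)$. They are characterized by
$$\deg\sigma(x)=\deg x,\qquad[\sigma(x),w]=xw,\qquad\sigma(K_0)1=0.$$
The following computation is classical (compare [KP]). We include it to fix the sign.

**Lemma 2.** $[\sigma(x),\sigma(y)]=\sigma([x,y])-\frac12\tau_H(x,y)$. *In particular, $\tau_V=\frac12\tau_{V\oplus V^*}$ is always a cocycle.*

*Proof.* The operator $[\sigma(x),\sigma(y)]-\sigma([x,y])$ commutes with $H$, so it is a scalar. It vanishes unless $x,y$ have equal parity and opposite nonzero degrees. Let $\deg x=n>0$. The scalar is then $\sigma(x)\sigma(y)1$.

Choose homogeneous bases $e_i$ of $H_{>0}$ and $f_i$ of $H_{<0}$ with $(e_i,f_j)=\delta_{ij}$. Since $\sigma(y)1$ is quadratic, Euler's identity gives
$$\sigma(y)1=\tfrac12\sum_i f_ie_i\sigma(y)1=-\tfrac12\sum_{0<\deg e_i<n}(-1)^{|y||e_i|}f_i\,(ye_i)\,1.$$
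For these $i$, both $xf_i$ and $xye_i$ have positive degree. Hence
$$\sigma(x)f_i\,(ye_i)\,1=(xf_i,ye_i)=(-1)^{|x||e_i|+|e_i|}(xye_i,f_i).$$
Summing gives $-\frac12\tau_H(x,y)$. ∎

**Lemma 3.** *Let $N$ be an abelian graded ideal on which $B$ is nondegenerate, with $N_0T=0$. Put $K=N^\perp$. Then $G=K\oplus N$ and*
$$L(G,B,T)=F(N)\otimes L(K,B+\tfrac12\tau_N,T).$$

*Proof.* The decomposition follows degree by degree from nondegeneracy. By (F2), $N_0=0$. By (5), $K$ preserves the form on $N$.

Let $n\in N$ act by $n\otimes1$, and let $x\in K$ act by $\sigma(x)\otimes1+1\otimes x$. By Lemma 2 this is a $B$-module with top $T$. Any submodule is $F(N)\otimes E'$ with $E'$ stable under $K$. So the module is simple. ∎

## 3. Isotropic ideals

**Proposition 4.** *Let $\mathfrak a$ be a graded ideal with $B(\mathfrak a,\mathfrak a)=0$ and $\mathfrak a_0T=0$. Put $S=\mathfrak a^\perp$ and $P=G/S$. Then*
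$$\operatorname{ch}L(G,B,T)=\operatorname{ch}\operatorname{Sym}\big((P\oplus P^*)_{<0}\big)\cdot\operatorname{ch}L(S/\mathfrak a,B+\tau_P,T).$$

*Proof.* We have $\mathfrak a\subset S$, and $P_0=0$ by (F2). Put $E=L(S,B+\tau_P,T)$. The ideal $\mathfrak a$ acts trivially on $P$, so $\mathfrak aE=0$ by (F3). We will realize $L(G,B,T)$ on $F\otimes E$, where $F=F(P\oplus P^*)$.

**Step 1. Formal functions.** Identify $P$ with a graded complement of $S$. Choose a homogeneous basis $p_i$ of $P$, with dual basis $b_i$.

For a graded space $Z$, let $Z[[b]]_d$ consist of all formal sums $\sum_Jb^Jz_J$ whose terms have degree $d$, and put $Z[[b]]=\bigoplus_dZ[[b]]_d$. Give each $Z[[b]]_d$ the topology of coefficientwise convergence, with $Z$ discrete. Polynomials are dense.

Let $D=U(G)/U(G)S$. By the PBW theorem, symmetrization identifies $\operatorname{Sym}(P)$ with $D$ as a coalgebra. Its graded dual is thus the algebra $R=\mathbb C[[b]]$. The algebra $G$ acts on $R$ by continuous derivations
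$$\xi_x=\sum_i\xi_x^i\,\partial_i,\qquad\xi_x^i=\xi_x(b_i),\qquad\partial_i=\partial/\partial b_i.$$
The constant term of $\xi_{p_i}$ is $\pm\partial_i$. For $x\in S$, the field $\xi_x$ has no constant term, and its linear part is the action of $x$ on $P^*$. For $a\in\mathfrak a$ we have $\xi_a=0$, since an ideal contained in $S$ kills $D$.

The algebra $R$ acts on $D$ by contraction, with $b_i$ acting as $\pm\partial/\partial p_i$. If $x_D$ denotes the action of $x$ on $D$, then $[x_D,f]=\xi_x(f)$.

We use the following fact twice.

> $(*)$ An operator on $Z$-valued polynomials that commutes with all partial derivatives is, uniquely, a formal series in those derivatives with coefficients in the endomorphisms of $Z$.

Indeed, such an operator is determined by its composite with evaluation at zero, and that composite prescribes the coefficients.

**Step 2. Normal ordering.** Regard the $\partial_i$ and $b_i$ as a basis of $P\oplus P^*$, acting on $F$. Put $\mathcal E=(\operatorname{End}E)[[b]]$.

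The algebra $\mathcal E$ acts on $F\otimes E$. To see this, take a term $b^{J_-}b^{J_+}\Phi_J$ of degree $d$, where $J_\pm$ collect the variables of positive and negative degree. It can act nontrivially on $F_{-m}\otimes E_{-m'}$ only if
$$\deg b^{J_+}\le m,\qquad\deg\Phi_J\le m',\qquad\text{and hence}\qquad\deg b^{J_-}\ge d-m-m'.$$
Only finitely many $J$ qualify, because $P_0=0$ and each $P_n$ is finite-dimensional. So the action is defined and continuous. In the same way, $R$ acts on $F$.

We have
$$F=\mathbb C[b_i:\deg b_i<0]\otimes\mathbb C[\partial_i:\deg\partial_i<0].$$
The $b_i$ of positive degree act, up to sign, as the derivatives of the second factor. By $(*)$, $R$ acts faithfully on $F$ and is the full commutant of the $b_i$ in $\operatorname{End}F$.

Define
$$\widehat\xi_x=\sum_{\deg\partial_i>0}\xi_x^i\partial_i+\sum_{\deg\partial_i<0}(-1)^{|\xi_x^i||\partial_i|}\partial_i\xi_x^i.$$
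In both sums the degrees of the right-hand factors tend to $+\infty$, so the sums are finite on each vector. We have
$$[\widehat\xi_x,\Phi]=\xi_x(\Phi)\qquad(\Phi\in\mathcal E),\tag{6}$$
first for polynomials and then by continuity. Consequently
$$\omega(x,y)=[\widehat\xi_x,\widehat\xi_y]-\widehat\xi_{[x,y]}\tag{7}$$
commutes with all $b_i$ and belongs to $R$. By the Jacobi identity, $\omega$ is an $R$-valued 2-cocycle on $G$. Also $\omega(G,\mathfrak a)=0$.

Introduce a second grading on $F$, called *order*. The vacuum has order $0$, each $b_i$ has order $1$, and each $\partial_i$ has order $-1$. For $x\in S$,
$$\widehat\xi_x=\sigma(x)+(\text{terms of positive order}).$$
Taking the order-zero part of (7) and using Lemmas 1 and 2 gives
$$\omega(x,y)(0)=-\tau_P(x,y)\qquad(x,y\in S).\tag{8}$$

**Step 3. Cancelling $\omega$.** Form the abelian extension $\widetilde G=G\oplus R$ with brackets
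$$[x,y]^\sim=[x,y]+B(x,y)1-\omega(x,y),\qquad[x,f]^\sim=\xi_x(f).$$
Let $\widetilde S=S\oplus R$. By (8), $E$ is an ordinary $\widetilde S$-module on which $f\in R$ acts by $f(0)$. Consider the ordinary induced module
$$I=U(\widetilde G)\otimes_{U(\widetilde S)}E.$$
Symmetrization identifies $I$ with $\operatorname{Sym}(P)\otimes E=D\otimes E$.

Under this identification $R$ acts by contraction on $D$. Indeed, write $\gamma$ for the antipode. In $U(\widetilde G)$ we have, with Koszul signs,
$$fu=\sum\pm u_{(1)}\big(\operatorname{ad}(\gamma u_{(2)})f\big).$$
The value of $\operatorname{ad}(\gamma u_{(2)})f$ at zero is the pairing of $f$ with the image of $u_{(2)}$ in $D$. Since symmetrization respects coproducts, this is the formula for contraction.

It follows that $\Phi_x=x_I-x_D\otimes1$ commutes with $R$. By $(*)$, $\Phi_x$ is a uniquely determined element of $\mathcal E$. The bracket relations in $I$ become the following identity of formal series:
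$$\xi_x(\Phi_y)-(-1)^{|x||y|}\xi_y(\Phi_x)+[\Phi_x,\Phi_y]=\Phi_{[x,y]}+B(x,y)-\omega(x,y).\tag{9}$$
Acting on $1\otimes E$ shows that $\Phi_x(0)=x_E$ for $x\in S$.

Now let these same series act on $F\otimes E$, and set
$$\rho(x)=\widehat\xi_x\otimes1+\Phi_x.$$
By (6), (7) and (9), this makes $M=F\otimes E$ a $B$-module over $G$.

**Step 4. The action of $\mathfrak a$.** The space $\mathfrak a\oplus\mathbb C1$ is a $G$-module under $x\cdot a=[x,a]+B(x,a)1$ and $x\cdot1=0$. Its projection to $\mathbb C$ is $S$-invariant. Frobenius reciprocity gives a $G$-map to $R$ with $1\mapsto1$ and $a\mapsto f_a$, where
$$f_a(0)=0,\qquad\xi_x(f_a)=f_{[x,a]}+B(x,a).$$

In particular $\xi_x(f_a)(0)=B(x,a)$. The pairing $P\times\mathfrak a\to\mathbb C$ has zero left kernel, and the graded components are finite-dimensional. So the linear parts $\ell_a$ of the $f_a$ span $P^*$.

Since $\xi_a=0$ and $\omega(G,\mathfrak a)=0$, the elements $a-f_a$ form an ideal of $\widetilde G$. This ideal lies in $\widetilde S$ and kills $E$, so it kills $I$. Therefore $\Phi_a=f_a$ and $\rho(a)=f_a$.

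**Step 5. Simplicity.** Give $E$ order zero. We have shown that
$$\begin{aligned}
\rho(p_i)&=\pm\partial_i+(\text{order}\ge0),\\
\rho(x)&=\sigma(x)\otimes1+1\otimes x_E+(\text{order}\ge1)&&(x\in S),\\
\rho(a)&=\ell_a+(\text{order}\ge2)&&(a\in\mathfrak a).
\end{aligned}\tag{10}$$

Let $M'\ne0$ be a graded submodule. Let $\operatorname{in}M'$ be spanned by the lowest-order components of its homogeneous vectors. Each $M_n$ is finite-dimensional, so $\dim(\operatorname{in}M')_n=\dim M'_n$.

The space $\operatorname{in}M'$ is stable under the leading terms in (10). The first and third lines give $\operatorname{in}M'=F\otimes E'$ with $E'\neq0$. The second line shows that $E'$ is $S$-stable. Hence $E'=E$, and $M'=M$.

The module $M$ lives in degrees $\le0$, and (10) gives $M_0=T$. So $M=L(G,B,T)$. Finally, the filtration by order is $G_0$-stable, and its associated graded is the tensor product $G_0$-module $F\otimes E$. This gives the character formula. ∎

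## 4. Proof of Theorem A

We prove a version that is stable under the reduction.

**Theorem 5.** *Let $B$ be a cocycle on $G$, and let $N$ be a nilpotent graded ideal with $N_0T=0$. Put $K=N^\perp$ and $V=G/K\oplus(G/(K+N))^*$. Then*
$$\operatorname{ch}L(G,B,T)=\operatorname{ch}\operatorname{Sym}(V_{<0})\cdot\operatorname{ch}L\big(K/(K\cap N),B+\tfrac12\tau_V,T\big).$$

The right side is defined by (F2) and Lemma 1. To deduce Theorem A, extend $\mu$ to an even degree-zero functional $\theta$ on $G$. Shift by $\theta$ using (F1), apply Theorem 5 with $B=\theta([\cdot,\cdot])$, and shift back.

*Proof.* We use induction on the nilpotency class of $N$. Choose an ideal $\mathfrak a\subset N$ of $G$ as follows.

* If $N$ is abelian, take $\mathfrak a=N\cap K$. It is an ideal by (5).
* Otherwise take the last nonzero term of the lower central series of $N$. Then $[N,\mathfrak a]=0$, so $B([N,N],\mathfrak a)=0$ by (5). Also $\mathfrak a\subset[N,N]$.

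In both cases $B(\mathfrak a,\mathfrak a)=0$. Put
$$S=\mathfrak a^\perp,\quad P=G/S,\quad G'=S/\mathfrak a,\quad N'=(N\cap S)/\mathfrak a,\quad B'=B+\tau_P.$$
By Lemma 1, $B'$ agrees with $B$ whenever one argument lies in $N\cap S$.

The theorem holds for $(G',B',N')$. In the first case $B'$ is nondegenerate on $N'$, so Lemma 3 applies. In the second case $N'$ has smaller class. Write $K',V'$ for the corresponding data. By Proposition 4, it remains to compare them with $K,V$.

First,
$$K'=(K+\mathfrak a)/\mathfrak a.$$
The inclusion $\supset$ is clear. Conversely, let $x$ be homogeneous with $B(x,N\cap S)=0$. The functional $B(x,\cdot)|_N$ vanishes on the common kernel of the functionals $B(a,\cdot)|_N$ with $a\in\mathfrak a$. By finite-dimensionality it equals one of them, and then $x-a\in K$.

Thus $K\to K'$ is onto and induces an isomorphism $K/(K\cap N)\cong K'/(K'\cap N')$.

Next put $X=\mathfrak a/(\mathfrak a\cap K)$ and $Y=N/(N\cap S)$. The form $B$ pairs these spaces perfectly, and the pairing is $K$-invariant by (5). So $X\cong Y^*$. Write $\sim$ for equality modulo short exact sequences of graded $K$-modules. The chain $K\subset K+\mathfrak a\subset S\subset G$ gives
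$$G/K\sim P\oplus G'/K'\oplus X.$$
Filtering $G/(K+(N\cap S))$ through $K+N$ and through $S$ gives
$$G/(K+N)\oplus Y\sim P\oplus G'/(K'+N').$$
Adding the first relation to the dual of the second yields
$$V\oplus X\sim V'\oplus P\oplus P^*\oplus X.$$

All these modules vanish in degree zero. The cocycle $\tau$ is additive, while $\operatorname{ch}\operatorname{Sym}((\cdot)_{<0})$ is multiplicative with constant term $1$. Cancelling $X$, we obtain
$$B+\tfrac12\tau_V=B'+\tfrac12\tau_{V'}\quad\text{on }K,$$
$$\operatorname{ch}\operatorname{Sym}(V_{<0})=\operatorname{ch}\operatorname{Sym}((P\oplus P^*)_{<0})\cdot\operatorname{ch}\operatorname{Sym}(V'_{<0}).$$
This completes the induction. ∎

## 5. Map algebras

### 5.1. Reduction to local algebras

Let $\mathfrak g$ be Virasoro or symmetrizable Kac–Moody, and let $A$ be any commutative unital algebra. Suppose $L(\lambda)$ has finite-dimensional weight spaces.

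Up to a nonzero scalar, $\varphi_n(ab)$ and $\varphi_\alpha(ab)$ are matrix coefficients of the form $(x\otimes a)(y\otimes b)$ on the highest weight line. These forms therefore have finite rank. Their radicals are ideals. Intersect the radicals for $n=1,2$, or for the simple roots. This gives an ideal $I$ of finite codimension such that $\lambda$ vanishes on $(\mathfrak g_0\cap[\mathfrak g,\mathfrak g])\otimes I$.

After twisting by a one-dimensional module, $\lambda$ vanishes on $\mathfrak g_0\otimes I$. By (F3), the action factors through $\mathfrak g\otimes A/I$. The algebra $A/I$ is a finite product of local algebras, and $L(\lambda)$ is the tensor product of the corresponding simple highest weight modules. Its character is the product of theirs.

From now on $A$ is finite-dimensional and local. For $\varphi\in A^*$ define the ideal
$$J(\varphi)=\{a:\varphi(a\mathfrak m)=0\}.$$
It depends only on $\varphi|_{\mathfrak m}$ up to a nonzero scalar. It equals $A$ if $\varphi(\mathfrak m)=0$. Otherwise both $J(\varphi)$ and the radical of $\varphi(ab)$ lie in $\mathfrak m$, and
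$$\dim A/J(\varphi)=\dim(\mathfrak m/\text{radical})=\operatorname{rk}\varphi-1.\tag{11}$$

### 5.2. Proof of Theorem B

Apply Theorem A with $G=\mathrm{Vir}\otimes A$ and $N=\mathrm{Vir}\otimes\mathfrak m$. For $n\ne0$ we have $K_n=L_n\otimes J(\varphi_n)$. Hence $K=(\mathfrak l\otimes1)\oplus(K\cap N)$, where $\mathfrak l$ is spanned by $L_0$, $C$ and the $L_n$ with $\varphi_n(\mathfrak m)=0$.

By (11), $\dim V_n=\operatorname{rk}\varphi_n$ if $\varphi_n(\mathfrak m)\ne0$. Otherwise $V_n=0$.

In case 1, $\mathfrak l$ lies in degree zero and the formula follows. If $\varphi_n(\mathfrak m)=0$ for two positive values of $n$, then $h(\mathfrak m)=c(\mathfrak m)=0$, and (F3) gives case 3.

In case 2,
$$\varphi_n|_{\mathfrak m}=\tfrac{n(n^2-p^2)}{12}\,c|_{\mathfrak m},\qquad c|_{\mathfrak m}\ne0.$$
As $\mathfrak l$-modules,
$$V\cong(\mathrm{Vir}/\mathfrak l)^{\oplus(d-1)}\oplus(\mathrm{Vir}/\mathfrak l)^*.$$
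Since $[L_p,[L_{-p},L_k]]=-(p+k)(2p-k)L_k$, the value of $\frac12\tau_V$ on $(L_p,L_{-p})$ is
$$\kappa=-\frac d2\sum_{k=1}^{p-1}(p+k)(2p-k)=-\frac{d\,p(p-1)(13p+1)}{12}.$$

On $L(K,\frac12\tau_V,T)$, the operators $e=L_p/p$ and $f=-L_{-p}/p$ generate a simple $\mathfrak{sl}_2$-action of highest weight
$$-\big(\varphi_p(1)+\kappa\big)/p^2.\tag{12}$$
This module has dimension $r$ exactly when (12) equals $r-1$, which is condition (3). Otherwise it is a Verma module. The two formulas follow. ∎

### 5.3. Proof of Theorem C

Take $N=\mathfrak g\otimes\mathfrak m$. For $x\in\mathfrak g_\alpha$ and $y\in\mathfrak g_{-\alpha}$,
$$\lambda([x\otimes a,y\otimes b])=(x|y)\varphi_\alpha(ab).$$
Hence $K_\alpha=\mathfrak g_\alpha\otimes J(\varphi_\alpha)$ and $K=(\mathfrak l\otimes1)\oplus(K\cap N)$. Moreover
$$V=\bigoplus_{\alpha\notin\Delta_\lambda}\mathfrak g_\alpha\otimes A/J(\varphi_\alpha)\ \oplus\ (\mathfrak g/\mathfrak l)^*.$$

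For $\alpha\notin\Delta_\lambda$, equation (11) shows that $d_\alpha$ depends only on $\varphi_\alpha|_{\mathfrak m}$. It is therefore unchanged on adding a root of $\Delta_\lambda$. Thus $U$ is an $\mathfrak l$-module. Since $\mathfrak g/\mathfrak l$ is self-dual, $V\cong U$. Theorem A gives the first formula.

Suppose $\Delta_\lambda$ is finite. It contains no imaginary root, because it would contain all nonzero multiples of that root. Every root space of $\mathfrak l$ then lies in a copy of $\mathfrak{sl}_2$. So the radical of $\mathfrak l$ lies in $\mathfrak h$ and is central, and $\mathfrak l$ is reductive.

We have $\tau_U(\mathfrak h,\mathfrak l)=0$. Whitehead's lemma therefore gives $\frac12\tau_U=\nu([\cdot,\cdot])$, with $\nu\in\mathfrak h^*$ extended by zero on the root spaces. By (F1), the first factor is $e^{-\nu}\operatorname{ch}L_{\mathfrak l}(\lambda_1+\nu)$.

For a finite-dimensional graded module $Z$ with $Z_0=0$, cyclicity of the trace gives
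$$\tau_Z(x,y)=\operatorname{tr}([x,y]\,|\,Z_{>0})\tag{13}$$
when $x,y$ have opposite degrees. Apply this to the $\beta$-strings of $U$, which are finite-dimensional modules over the $\mathfrak{sl}_2$ of $\beta$. The contributions of $\alpha$ and $s_\beta\alpha$ cancel when both are positive. The remaining roots are real and have multiplicity one. This proves (4).

If $\dim\mathfrak g<\infty$, applying (13) to $U$ itself gives the last assertion. ∎

### 5.4. Three consequences

**Verma multiplicities.** Suppose $\Delta_\lambda$ is finite. Define nonnegative integers $\pi(\eta)$ by
$$\sum_\eta\pi(\eta)e^{-\eta}=\prod_{\alpha\in\Delta_\lambda^+}(1-e^{-\alpha})^{1-\dim A}\prod_{\alpha\in\Delta^+\setminus\Delta_\lambda}(1-e^{-\alpha})^{(d_\alpha-\dim A)\dim\mathfrak g_\alpha}.$$
Let $\lambda-\gamma$ denote $\lambda$ with $\lambda_1$ lowered by $\gamma$ and with the same restriction to $\mathfrak h\otimes\mathfrak m$. Then the Verma module $M(\lambda)$ satisfies
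$$[M(\lambda):L(\lambda-\gamma)]=\sum_\eta\pi(\eta)\,[M_{\mathfrak l}(\lambda_1+\nu-\eta):L_{\mathfrak l}(\lambda_1+\nu-\gamma)].$$

Indeed, $\mathfrak h\otimes\mathfrak m$ is ad-nilpotent, so it has a single generalized eigenvalue on $M(\lambda)$. All simple subquotients therefore have the same $\mathfrak l$, $U$ and $\nu$. Divide $\operatorname{ch}M(\lambda)$ by the product in Theorem C. The quotient is $e^{-\nu}\sum_\eta\pi(\eta)\operatorname{ch}M_{\mathfrak l}(\lambda_1+\nu-\eta)$, and expanding in simple $\mathfrak l$-characters gives the formula.

**Affine algebras.** Let $\mathfrak g$ be the untwisted affinization of a simple Lie algebra with roots $\bar\Delta$, and let $\delta$ be the basic imaginary root. If $\delta\notin\Delta_\lambda$, each class modulo $\mathbb Z\delta$ meets $\Delta_\lambda$ at most once. So $\Delta_\lambda$ is finite and (4) applies.

If $\delta\in\Delta_\lambda$, then $\mathfrak l$ is the affinization of a Levi subalgebra $\bar{\mathfrak l}$, and $U=\bar U[t^{\pm1}]$. Summing (2) over powers of $t$ gives
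$$\tfrac12\tau_U(xt^n,yt^{-n})=\tfrac n2\operatorname{tr}_{\bar U}(xy)+\bar\nu([x,y]),\qquad\bar\nu=\tfrac12\sum_{\alpha\in\bar\Delta^+\setminus\Delta_\lambda}d_\alpha\alpha.$$
The first factor in Theorem C is thus a Heisenberg character times ordinary simple affine characters, with these explicit shifts of level and highest weight. At noncritical shifted levels the affine characters are given in [KT].

**Chari's category.** Let $\mathfrak g$ be finite-dimensional and simple, and let $A=\mathbb C[t^{\pm1}]$. Suppose $\lambda\ne0$ and $L(\lambda)$ has finite-dimensional weight spaces. Let $r$ be the greatest common divisor of the $k$ with $\lambda(\mathfrak h\otimes t^k)\ne0$.

The loop module $L(\lambda)\otimes\mathbb C[z^{\pm1}]$ is a direct sum of $r$ simple modules. Up to grading shifts, these exhaust the nontrivial simple modules with finite-dimensional weight spaces in $\widetilde{\mathcal O}$ [CP]; see also [W2, CHZ]. We follow Wilson's trace argument [W2].

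Let $\zeta$ be a primitive $r$-th root of unity. The substitution $t\mapsto\zeta t$ induces an operator $\theta$ on $L(\lambda)$ fixing the highest weight vector. The simple summands are the $r$ shifts of $\bigoplus_n\ker(\theta-\zeta^n)\otimes z^n$.

The group $\langle\zeta\rangle$ freely permutes the local tensor factors of §5.1. Let $\chi$ be the product of their characters over a set of orbit representatives. Theorem C gives $\chi$. A power of $\theta$ of order $s$ permutes the factors in cycles of length $s$, so its weighted trace is $\psi_s(\chi)^{r/s}$, where $\psi_s(e^\gamma)=e^{s\gamma}$. The character of the summand is therefore
$$\frac1r\sum_{n\in\mathbb Z}z^n\sum_{s\mid r}c_s(n)\,\psi_s(\chi)^{r/s},$$
where $c_s(n)$ is the sum of the $n$-th powers of the primitive $s$-th roots of unity. This holds for every such $\lambda$ and in every type.

## 6. Proof of Theorem D

The algebra $G_0$ is solvable, so $\dim T=1$. By (F1) we may take $T$ trivial, at the cost of a cocycle $B$.

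Apply Theorem 5 to the last nonzero derived term of the solvable ideal. This extracts a factor $\prod(1-q^n)^{-d_n}$ and lowers the derived length. After finitely many steps we reach a subalgebra $\operatorname{span}\{L_n:n\in\Sigma\}$ of the Witt algebra, with some cocycle. Here $0\in\Sigma$, and $\Sigma$ is closed under sums of distinct elements.

If $\Sigma$ has no positive or no negative element, the simple module is trivial. Otherwise let $p$ be its least positive element and $-p'$ its greatest negative element. Since $p-p'\in\Sigma$, we have $p=p'$. Repeatedly adding $\pm p$ shows that $\Sigma/p$ is one of
$$\{-1,0,1\},\qquad\mathbb Z,\qquad\mathbb Z_{\ge-1},\qquad\mathbb Z_{\le1}.$$
Rescale so that $p=1$. The first two cases give simple modules over $\mathfrak{sl}_2$ and $\mathrm{Vir}$.

In the last two cases the cocycle is supported on $(L_1,L_{-1})$, so it is a coboundary. For $\mathbb Z_{\ge-1}$, the Verma module of weight $h$ has basis $L_{-1}^rv$, and
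$$L_1L_{-1}^rv=r(2h+r-1)L_{-1}^{r-1}v,\qquad L_2L_{-1}^rv=r(r-1)(3h+r-2)L_{-1}^{r-2}v.$$
These cannot both vanish for $r\ge2$. So the simple module has graded dimension $1$ or $1/(1-q)$, and both occur for $\mathfrak{sl}_2$.

The anti-isomorphism $L_n\mapsto L_{-n}$ transposes the Shapovalov pairings, whose ranks are the graded dimensions. It gives the same answer for $\mathbb Z_{\le1}$. ∎

## 7. Comparison with known formulas

**$W(2,2)$.** Take $A=\mathbb C[t]/(t^2)$, $c(1)=c(t)\ne0$ and $h(t)=h_W$. In case 2 of Theorem B we have $d=2$ and $h_W=-(p^2-1)c_0/24$. Then (3) becomes exactly (1). This recovers the characters predicted in [R], and identifies the constant $(13p+1)(p-1)/12$ as the normalized trace $-\tau_{\mathrm{Vir}/\mathfrak l}(L_p,L_{-p})/2p$.

**The $N=1$ BMS superalgebra.** Double the grading. The module $V$ acquires odd vectors $Q_k$ for $k\in\frac12+\mathbb Z$ with $k\ne\pm p/2$. Since $[L_m,Q_k]=(\frac m2-k)Q_{m+k}$, they add to $\kappa$ the amount
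$$\frac12\sum_{0<k<p,\ k\ne p/2}\Big(\frac p2+k\Big)\Big(\frac{3p}2-k\Big)=\frac{11p^3+p}{24}-\varepsilon\,\frac{p^2}{2},$$
where $\varepsilon=1$ for odd $p$ and $\varepsilon=0$ for even $p$. By (12), the exceptional weights are
$$h_0=-\frac{p^2-1}{24}c_0+\frac{(41p+5)(p-1)}{48}+\frac{(1-r)p}{2}-\frac{1+(-1)^p}{8}\,p.$$
This agrees with [JLPZ, Main Theorem 1], obtained there by direct computation of subsingular vectors.
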